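\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\sign}{\operatorname{sign}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title{Sharp remainders in the spectral asymptotics of the harmonic oscillator with a bounded potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $T=-\frac{d^2}{dx^2}+x^2+q(x)$ act in $L^2(\R)$, with $q$ bounded and complex. Klein, Korotyaev and Pokrovski showed that, if $q'$ and a primitive of $q$ are bounded, the $n$-th eigenvalue is $2n+1$ plus the average of $q$ over the classical orbit, up to $O(n^{-1/3})$. We prove that the optimal remainder is $O(n^{-1/2}\log n)$, find the best constant, and remove the condition on the primitive. We also find the optimal remainder in every H\"older class. For smooth periodic $q$ we obtain the complete expansion predicted by Elton.
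\end{abstract}

\section{Introduction and main results}

The oscillator $T^0=-\frac{d^2}{dx^2}+x^2$ in $L^2(\R)$ has eigenvalues $\mu_n^0=2n+1$, $n\ge0$, and real normalized eigenfunctions $\psi_n$. For a bounded complex function $q$, let $\mu_n$, $n\ge 0$, be the eigenvalues of $T=T^0+q$, listed by non-decreasing modulus with algebraic multiplicity. Put
\[
R=\sqrt{2n+1},\qquad \av f=\frac1{2\pi}\int_{-\pi}^{\pi}f(R\sin\vartheta)\,d\vartheta,\qquad
r_n(q)=\mu_n-\mu_n^0-\av q .
\]
We want to know the exact size of the remainder $r_n(q)$.

Let $\cB$ be the class of $q$ for which $q$, $q'$ and $\int_0^xq$ are bounded. Klein, Korotyaev and Pokrovski \cite{KKP} proved that $r_n=O(n^{-1/3})$ for $q\in\cB$. Elton \cite{E} obtained the remainder $O(n^{-1/2}\log n)$ for a class of quasi-periodic pseudodifferential perturbations. The potentials in his class are the sums $\sum q_\nu e^{i\nu x}$ over a discrete set of frequencies with $\sum|\nu|^3|q_\nu|<\infty$. He predicted from numerical evidence that the next term has order $n^{-3/4}$, and suggested that there is a complete expansion with quasi-periodic coefficients. For compactly supported $q$, a complete expansion in the smooth case is given in \cite{PS}, and the H\"older case is studied in \cite{FN}. Linear approximation of the eigenvalue shifts for bounded continuous $q$ is considered in \cite{I}. For complex $q$ with $\|q\|_\infty<1$ see \cite{AM}.

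\begin{theorem}\label{T1}
Let $q,q'\in L^\infty(\R)$. Then
\begin{equation}\label{main}
|r_n(q)|\le \frac{\sqrt2}{3\pi^2}\,\|q'\|_\infty\frac{\log n}{\sqrt n}+O(n^{-1/2}).
\end{equation}
There is a real $q\in\cB$ with $\|q'\|_\infty=1$ and $\limsup\frac{\sqrt n}{\log n}|r_n(q)|=\frac{\sqrt2}{3\pi^2}$. There is also a real periodic $q\in\cB$ for which this upper limit is positive.
\end{theorem}

For $\alpha>0$ let $\cC^\alpha=B^\alpha_{\infty,\infty}(\R)$ be the H\"older--Zygmund space, with norm $\|\cdot\|_\alpha$. For non-integer $\alpha$ it is the usual space of bounded H\"older functions. For integer $\alpha$ it contains $W^{\alpha,\infty}(\R)$. Define
\[
\ve_\alpha(n)=\begin{cases}
n^{-\alpha/2},&0<\alpha<1,\\
n^{-1/2}\log n,&\alpha=1,\\
n^{-(\alpha+2)/6},&1<\alpha<5/2,\\
n^{-3/4}\log n,&\alpha=5/2,\\
n^{-3/4},&\alpha>5/2.
\end{cases}
\]

\begin{theorem}\label{T2}
Let $\alpha>0$ and $\|q\|_\alpha\le K$. Then
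\[
|r_n(q)|\le C(\alpha,K)\,\|q\|_\alpha\,\ve_\alpha(n),\qquad n\ge n_0(\alpha,K).
\]
For each $\alpha>0$ there is a real $q\in\cC^\alpha$ with bounded primitive, periodic if $\alpha\ge1$, such that $\limsup|r_n(q)|/\ve_\alpha(n)>0$.
\end{theorem}

Both theorems rest on the following fact, in which $q$ need not be small compared with the gaps of $T^0$.

\begin{proposition}\label{P}
Let $\alpha>0$ and $\|q\|_\alpha\le K$. For $n\ge n_0(\alpha,K)$ the eigenvalue $\mu_n$ is algebraically simple, and
\begin{equation}\label{first}
\Bigl|\mu_n-\mu_n^0-\int_\R q\psi_n^2\,dx\Bigr|\le C(\alpha,K)\,\|q\|_\alpha^2\,n^{-\min\{\alpha/2,\,3/4\}}.
\end{equation}
\end{proposition}

Let $C_b^\infty$ consist of the smooth functions that are bounded together with all derivatives. We regard $\av f$ as a function of $\lambda=R^2$.

\begin{theorem}\label{T3}
If $q\in C_b^\infty$, then
\begin{equation}\label{second}
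r_n(q)=-\frac12\partial_\lambda\bigl(\av{q^2}-\av q^2\bigr)+\frac13\partial_\lambda^3\av{x^2q}+O(n^{-1}).
\end{equation}
Let $\cP$ be either the algebra of smooth functions with a given period, or the algebra of trigonometric polynomials with arbitrary real frequencies. If $q\in\cP$, then there are $W_j\in\cP$ such that for every $L\ge1$
\begin{equation}\label{full}
\mu_n=\mu_n^0+\sum_{j=0}^{L-1}W_j(R)R^{-j/2}+O(n^{-L/4}).
\end{equation}
\end{theorem}

\noindent{\it Remark.} The potentials of \cite{E} belong to $\cC^3$, so Theorem \ref{T2} confirms the order $n^{-3/4}$ for all of them. For $q=\cos x$, formula \eqref{second} gives, in terms of Bessel functions,
\[
\mu_n=2n+1+J_0(R)+\frac{J_1(R)+6J_1(2R)}{24R}+O(n^{-1}).
\]
We do not treat pseudodifferential perturbations. For $\alpha<1$ we do not claim that $\ve_\alpha$ is optimal among periodic potentials.

\medskip
Our proofs use the third order equation for the square of an eigenfunction in place of the Wronskian asymptotics of \cite{KKP}. We combine it with the Stein equation for the arcsine law (cf.\ \cite{D}). The same combination was used for the semicircle law by G\"otze and Tikhomirov \cite{GT}, and was iterated to all orders by Haagerup and Thorbj{\o}rnsen \cite{HT}.

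Section 2 lists the bounds on eigenfunctions that we need. In Section 3 we solve the Stein equation, and in Section 4 we compare the perturbed and unperturbed densities. Section 5 contains the upper bounds, Section 6 the examples, and Section 7 the proof of Theorem \ref{T3}. The lemmas of Section 2 are proved in the Appendix.

\section{Preliminaries: estimates of eigenfunctions}

Throughout, $n$ is large, the positive constants $c,C$ do not depend on $n$, and integrals without limits are over $\R$. Set
\begin{gather*}
\ell=R^{-1/3},\qquad d(x)=\bigl||x|-R\bigr|,\qquad p(x)=|R^2-x^2|^{1/2},\\
I=[-R+\ell,R-\ell],\qquad I^*=[-R-\ell,R+\ell],\qquad \Delta_n(f)=\int f\psi_n^2-\av f .
\end{gather*}
Thus $p^2=d\,(R+|x|)\ge Rd$ and $\av f=\frac1\pi\int_{-R}^Rf/p$.

For $f\in C_b^\infty$ and $N\ge1$ put
\[
|f|_{N,k}=\max_{0\le j\le k}N^{-j}\|f^{(j)}\|_\infty,\qquad |f|_N=|f|_{N,3}.
\]
Sums over $N$ or $M$ run through $1,2,4,\dots$. Each $f\in\cC^\alpha$ has a Littlewood--Paley decomposition (see \cite{Tr})
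\begin{equation}\label{LP}
f=\sum_Nf_N,\qquad |f_N|_{N,k}\le C_k\|f\|_\alpha N^{-\alpha}.
\end{equation}

We consider functions $\psi$ in the domain of $T^0$ such that
\begin{equation}\label{eq}
\psi''=(x^2-R^2+w)\psi,\qquad \int|\psi|^2=1,
\end{equation}
where $w$ is bounded and complex. The case $w=0$, $\psi=\psi_n$ is included.

\begin{lemma}\label{L1}
Let $\|w\|_\infty\le K$. The following hold with constants depending only on $K$.

i) We have
\begin{equation}\label{apr}
|\psi|^2\le C(Rd)^{-1/2},\qquad \int|(\psi^2)'|\le CR,
\end{equation}
and $|\psi|^2\le C\ell e^{-d/\ell}$ for $x\notin I$.

ii) There are numbers $A_\pm$ with $c\le|A_\pm|\le C$ such that
\begin{equation}\label{comp}
\sup_{I^*\cap\R_\pm}|\psi^2-A_\pm^2\psi_n^2|\le CR^{-1},\qquad
\int_{\R_\pm\setminus I^*}|\psi^2-A_\pm^2\psi_n^2|\le CR^{-4/3}.
\end{equation}
\end{lemma}

\begin{lemma}\label{L2}
There is a smooth real function $\vp=\vp_n$ on $I$ such that $\sin2\vp$ is odd, $0\le\vp'-p\le CR^2p^{-5}$, and
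\begin{equation}\label{wkb}
\psi_n^2-\frac1{\pi p}=-\frac{\cos2\vp}{\pi p}+O(R^{-2}p^{-1}+R^2p^{-7})\quad\text{on }I.
\end{equation}
If $H$ is bounded and periodic with zero mean, and $b/p$ is monotone on an interval $I'\subset I$, then
\begin{equation}\label{osc}
\Bigl|\int_{I'}H(\vp)\,b\,dx\Bigr|\le C_H\sup_{I'}|b/p|.
\end{equation}
For every bounded Lipschitz function $f$,
\begin{equation}\label{lip}
\Delta_n(f)=\frac1{2\pi}\int_I\frac{f'\sin2\vp}{p^2}\,dx+O(\|f'\|_\infty R^{-1}).
\end{equation}
\end{lemma}

\section{Analysis of the Stein equation}

Put $\cA G=(R^2-x^2)G'-xG$. If $\psi$ satisfies \eqref{eq} and $G\in C_b^\infty$, then
\begin{equation}\label{vir}
\int\psi^2\bigl(\cA G+\tfrac14G'''\bigr)=B_w(G),\qquad
B_v(G):=\frac12\int v\bigl(G'\psi^2-G(\psi^2)'\bigr).
\end{equation}
Indeed, let $u=\psi^2$ and $Q=x^2-R^2+w$. Then $u''=2(\psi')^2+2Qu$ and $((\psi')^2)'=Qu'$, so
\[
\int G'''u=\int G'u''=2\int Q(G'u-Gu').
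\]
One more integration by parts, in the terms containing $x^2-R^2$, gives \eqref{vir}. Note that
\begin{equation}\label{Bs}
B_v(G)=\int\psi^2\bigl(vG'+\tfrac12v'G\bigr),\qquad v\in C_b^\infty.
\end{equation}

\begin{lemma}\label{L3}
For $f\in C_b^\infty$ the equation $\cA g=f-\av f$ has a solution $g=\cS f\in C_b^\infty$. For $N\ge1$ it satisfies
\begin{equation}\label{g}
|g|\le \frac{C\|f\|_\infty}R,\qquad |g^{(j)}|\le\frac{C_jN^j|f|_{N,j}}{R(1+Nd)},\quad j\ge1 .
\end{equation}
\end{lemma}

\noindent{\it Proof.} Let $\tilde f=f-\av f$. We have $\cA g=p(pg)'$ for $|x|<R$ and $\cA g=-p(pg)'$ for $|x|>R$. Hence
\[
g(x)=-(R+x)^{-1/2}\int_0^1\frac{\tilde f(y)}{(R+y)^{1/2}}\frac{dt}{\sqrt t},\qquad y=R+t(x-R),
\]
is a smooth solution on $(-R,\infty)$. On $(-R,R)$ it equals $-p^{-1}\int_x^R\tilde f/p$. The reflected formula gives a smooth solution on $(-\infty,R)$. The two agree on $(-R,R)$ because $\int_{-R}^R\tilde f/p=0$.

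For $x\ge0$ we have $R+x,R+y\ge R$. Differentiation under the integral therefore gives $|g^{(j)}|\le C_jR^{-1}N^j|f|_{N,j}$ for $j\ge0$. The case $x\le0$ is symmetric. Differentiating the equation $j-1$ times, we get
\[
(R^2-x^2)g^{(j)}=\tilde f^{(j-1)}+(2j-1)xg^{(j-1)}+(j-1)^2g^{(j-2)}.
\]
Thus $d(R+|x|)|g^{(j)}|\le C_jN^{j-1}(1+|x|/R)|f|_{N,j}$. The two bounds together give \eqref{g}. $\blacksquare$

\begin{lemma}\label{L4}
Let $1\le N\le R$ and $|f|_N\le1$. There are $G,h\in C_b^\infty$ such that
\begin{equation}\label{dec}
f-\av f=\cA G+\tfrac14G'''+h
\end{equation}
and, for $j=1,2,3$,
\begin{equation}\label{Gh}
|G|\le\frac CR,\qquad |G^{(j)}|\le\frac{CN^j}{R(1+Nd)},\qquad
|h|\le\frac{CN^2}{N^2+R/N+Rd}.
\end{equation}
Moreover, if $1\le M\le R$ and $|v|_{M,1}\le1$, then
\begin{equation}\label{vG}
|\av{v'G}|\le CM^{1/2}R^{-3/2}.
\end{equation}
\end{lemma}

\noindent{\it Proof.} Let $g=\cS f$. If $N^3\le R$, take $G=g$ and $h=-g'''/4$.

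If $N^3>R$, put $D=N^2/R\in[1/N,R]$ and $\chi=\chi_0(d/D)$. Here $\chi_0$ is a fixed smooth function, equal to $0$ on $[0,\frac14]$ and to $1$ on $[\frac12,\infty)$. Take
\[
G=\chi g,\qquad h=(1-\chi)\tilde f-(R^2-x^2)\chi'g-\tfrac14G'''.
\]
For $k\ge1$ we have $|\chi^{(k)}|\le CN^k/(1+Nd)$, which gives the bounds on $G$. The first two terms of $h$ are bounded and vanish for $d\ge D$. The third vanishes for $d\le D/4$ and is $O(N^2/(Rd))$. This proves \eqref{Gh}.

The part of $\av{v'G}$ coming from $d\le1/M$ is at most $CMR^{-1}(RM)^{-1/2}$. In the remaining part we integrate by parts. The boundary terms are $O(R^{-1}(R/M)^{-1/2})$, and $|(G/p)'|\le C(Rd)^{-3/2}$. This proves \eqref{vG}. $\blacksquare$

\medskip
Integrating \eqref{Gh} against the first bound in \eqref{apr}, we obtain
\begin{equation}\label{int}
\int|\psi^2G'|\le CN^{1/2}R^{-3/2},\qquad \int|\psi^2h|\le Cm(N),
\end{equation}
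where
\[
m(N)=\min\{N^{5/2}R^{-3/2},\,N/R\}.
\]
For $w=0$, formulas \eqref{vir} and \eqref{dec} give $\Delta_n(f)=\int\psi_n^2h$. Therefore
\begin{equation}\label{lin}
|\Delta_n(f)|\le Cm(N)|f|_N,\qquad N\ge1,
\end{equation}
the case $N>R$ being trivial. Now use \eqref{LP} and split the sum at $N=R^{1/3}$. This yields
\begin{equation}\label{linH}
|\Delta_n(q)|\le C\|q\|_\alpha\Bigl(\sum_{N\le R}N^{-\alpha}m(N)+R^{-\alpha}\Bigr)\le C\|q\|_\alpha\,\ve_\alpha(n).
\end{equation}

\section{Uniform estimates of the density}

In this section $0<\alpha\le\frac32$, $\|w\|_\alpha\le K$, and $\psi$ satisfies \eqref{eq}. Constants depend on $\alpha$ and $K$. Put
\[
Z=\int\psi^2,\qquad \Delta(f)=\int\psi^2(f-\av f),\qquad
\beta=\min\{\alpha,1\},\qquad \eta=\frac1R\sum_{M\le R}M^{1-\alpha}.
\]
The number $\eta$ has order $R^{-\beta}$ if $\alpha\ne1$, and order $R^{-1}\log R$ if $\alpha=1$. Hence
\begin{equation}\label{eta}
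R^{-\alpha}\le C\eta,\qquad \eta^2+\eta R^{-\beta/2}\le CR^{-\alpha}.
\end{equation}

\begin{lemma}\label{L5}
Let $f,N,G$ be as in Lemma \ref{L4}. Then
\begin{equation}\label{B}
|B_w(G)|\le C\bigl(R^{-\alpha}+N^{1/2}R^{-3/2}+\eta N/R\bigr).
\end{equation}
In particular, $|\Delta(f)|\le CR^{-\alpha}|f|_1$ for all $f\in C_b^\infty$.
\end{lemma}

\noindent{\it Proof.} Write $w=\sum_{M\le R}w_M+w_*$ as in \eqref{LP}, so that $\|w_*\|_\infty\le CR^{-\alpha}$. By \eqref{apr}, \eqref{Gh} and \eqref{int}, $|B_{w_*}(G)|\le CR^{-\alpha}$. For the other terms we use \eqref{Bs} and the identity
\[
\int\psi^2w_M'G=Z\av{w_M'G}+\Delta(w_M'G).
\]
Since $|Z|\le1$ and $\sum_{M\le R}M^{1/2-\alpha}R^{-3/2}\le CR^{-\alpha}$, the estimates \eqref{vG} and \eqref{int} give
\begin{equation}\label{boot}
|B_w(G)|\le C\bigl(R^{-\alpha}+N^{1/2}R^{-3/2}\bigr)+\Sigma,\qquad \Sigma=\sum_{M\le R}|\Delta(w_M'G)|.
\end{equation}
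By \eqref{LP} and \eqref{Gh},
\begin{equation}\label{prod}
|w_M'G|_{\max\{M,N\}}\le CM^{1-\alpha}/R.
\end{equation}

The trivial bound $|\Delta(F)|\le2\|F\|_\infty$ first gives $\Sigma\le C\eta$. Now $\Delta(f)=B_w(G)+\int\psi^2h$ by \eqref{vir} and \eqref{dec}. As $f$ and $N$ were arbitrary, we conclude that
\[
|\Delta(F)|\le C(N'/R+\eta)|F|_{N'}\qquad\text{for all }F\in C_b^\infty,\quad 1\le N'\le R .
\]
We apply this to $F=w_M'G$. By \eqref{prod} and \eqref{eta},
\[
\Sigma\le C\sum_{M\le R}\frac{M^{1-\alpha}}R\Bigl(\frac{M+N}R+\eta\Bigr)\le C\bigl(R^{-\alpha}+\eta N/R\bigr).
\]
This proves \eqref{B}. The last assertion follows from \eqref{B} and \eqref{int} with $N=1$. $\blacksquare$

\begin{lemma}\label{L6}
We have $|Z-A_\pm^2|\le CR^{-\beta/2}$. In particular, $|Z|\ge c$.
\end{lemma}

\noindent{\it Proof.} Fix a smooth $\phi\ge0$ supported in $[-\frac12,\frac12]$ with $\phi(0)=1$. Let $f(x)=\phi((x\mp R)/R^{1-\beta})$. Then $|f|_1\le C$ and $\av f\ge cR^{-\beta/2}$. Lemma \ref{L5}, \eqref{lin} and \eqref{comp} show, respectively, that
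\[
\int\psi^2f-Z\av f,\qquad \int\psi_n^2f-\av f,\qquad \int(\psi^2-A_\pm^2\psi_n^2)f
\]
are all $O(R^{-\beta})$. Hence $(Z-A_\pm^2)\av f=O(R^{-\beta})$. $\blacksquare$

\begin{lemma}\label{L7}
Let $\rho=\psi^2/Z$. Then $\bigl|\int(\rho-\psi_n^2)q\bigr|\le C\|q\|_\alpha R^{-\alpha}$ for all $q\in\cC^\alpha$.
\end{lemma}

\noindent{\it Proof.} Put $\sigma=\rho-\psi_n^2$, so that $\int\sigma=0$ and $\int|\sigma|\le C$. Let $f,N,G,h$ be as in Lemma \ref{L4}. Using \eqref{vir} for both $\psi$ and $\psi_n$, we get
\[
\int\sigma f=Z^{-1}B_w(G)+\int\sigma h .
\]
On $\R_\pm$ we have $Z\sigma=(\psi^2-A_\pm^2\psi_n^2)+(A_\pm^2-Z)\psi_n^2$. By \eqref{Gh},
\[
\int_{I^*}|h|\le C\frac{N^2}R\log\frac{2R}N,\qquad \|h\|_\infty\le C\min\{1,N^3/R\}\le CN^2R^{-2/3}.
\]
Therefore \eqref{comp}, \eqref{int}, \eqref{B} and Lemma \ref{L6} imply
\[
\Bigl|\int\sigma f\Bigr|\le C\Bigl(R^{-\alpha}+\frac{N^{1/2}}{R^{3/2}}+(\eta+R^{-\beta/2})\frac NR+\frac{N^2}{R^2}\log\frac{2R}N\Bigr).
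\]
Multiply by $N^{-\alpha}$ and sum over $N\le R$. The result is $O(R^{-\alpha}+\eta^2+\eta R^{-\beta/2})$, which is $O(R^{-\alpha})$ by \eqref{eta}. The pieces $q_N$ with $N>R$ contribute $O(\|q\|_\alpha R^{-\alpha})$. $\blacksquare$

\section{The proof of the upper bounds}

\noindent{\bf Proof of Proposition \ref{P}.} We may assume $\alpha\le\frac32$. Let $\|q\|_\alpha=K$ and $T_s=T^0+sq$, where $s$ is complex and $|s|<2$. The operator $T_s$ has compact resolvent, and each of its eigenvalues $\mu$ lies within $2\|q\|_\infty$ of some $\mu_n^0=R^2$. A normalized eigenfunction $\psi$ satisfies \eqref{eq} with $w=sq+R^2-\mu$. So Section 4 applies when $\Re\mu$ is large, uniformly in $s$.

Such an eigenvalue is geometrically simple, since the Wronskian of two eigenfunctions is constant and integrable. If $(T_s-\mu)y=\psi$, then $Z=\int y\,(T_s-\mu)\psi=0$, contrary to Lemma \ref{L6}. Thus $\mu$ is algebraically simple. By analytic perturbation theory \cite[Ch.~VII]{K} it is locally analytic in $s$, and
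\begin{equation}\label{HF}
\mu'(s)=\int\rho q=O(1).
\end{equation}
It follows that each large $\mu_n^0$ continues to an analytic branch $\mu_n(s)=\mu_n^0+O(1)$ on the disc $|s|<2$. Continuing back to $s=0$, we see that every eigenvalue with large real part lies on one of these branches. Apply Lemma \ref{L7} with $w=sq+\mu_n^0-\mu_n(s)$ and integrate \eqref{HF}. This gives
\begin{equation}\label{br}
\mu_n(s)-\mu_n^0-s\int q\psi_n^2=O(R^{-\alpha}).
\end{equation}

We check the numbering. Since $q$ is uniformly continuous and $\sqrt{2n+3}-\sqrt{2n+1}\to0$, formulas \eqref{br} and \eqref{linH} give $\mu_{n+1}(s)-\mu_n(s)\to2$, uniformly in $s$ and $q$. Hence for large $n$ the line $\Re\mu=\Re\mu_n(s)+1$ does not meet the spectrum of $T_s$. The total multiplicity of the eigenvalues to its left is continuous in $s$, so it equals $n+1$. The imaginary parts of all eigenvalues are bounded. Therefore, for large $n$, $\mu_n(s)$ is also the $n$-th eigenvalue in order of modulus.

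The left side of \eqref{br} has a double zero at $s=0$. By the Schwarz lemma it is $O(|s|^2R^{-\alpha})$. Every potential of norm at most $K$ has the form $sq$ with $\|q\|_\alpha=K$ and $|s|\le1$, so \eqref{first} follows. $\blacksquare$

\medskip
\noindent{\bf Proof of the upper bounds in Theorems \ref{T1} and \ref{T2}.} Proposition \ref{P} says that
\begin{equation}\label{red}
r_n(q)=\Delta_n(q)+O\bigl(\|q\|_\alpha^2R^{-\min\{\alpha,3/2\}}\bigr).
\end{equation}
Together with \eqref{linH}, this gives the bound in Theorem \ref{T2}. If $q$ is bounded and Lipschitz, then \eqref{red} and \eqref{lip} give
\begin{equation}\label{rl}
r_n(q)=\frac1{2\pi}\int_I\frac{q'\sin2\vp}{p^2}\,dx+O(R^{-1}).
\end{equation}
By \eqref{osc} with $H(t)=|\sin2t|-2/\pi$, we have
\begin{equation}\label{log}
\frac1{2\pi}\int_{R-d_2}^{R-d_1}\frac{|\sin2\vp|}{p^2}\,dx=\frac1{2\pi^2R}\log\frac{d_2}{d_1}+O(R^{-1}),\qquad \ell\le d_1\le d_2\le R.
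\end{equation}
Take $d_1=\ell$, $d_2=R$, and add the negative half of $I$. We obtain
\[
|r_n(q)|\le\frac4{3\pi^2}\|q'\|_\infty\frac{\log R}R+O(R^{-1}),
\]
which is \eqref{main}. $\blacksquare$

\section{Sharpness of the estimates}

Call $n$ {\it resonant} if $0\le2\pi l-R\le1/R$ for some integer $l$. Since $\sqrt{2n+3}-R\le1/R$, there is such an $n$ for every $l\ge1$. Fix resonant indices $n_j$, $j\ge1$, with corresponding values $R_j,l_j$, such that $R_1$ is large and $R_{j+1}\ge R_j^{j+2}$.

\medskip
\noindent{\bf End of the proof of Theorem \ref{T1}.} {\it The best constant.} Let $\Theta$ be the $\pi$-periodic function with zero mean and $\Theta'(t)=\sign\sin2t$. Since $\vp'\ge p$, consecutive zeros of $\Theta(\vp)$ in $I$ are $O(\ell)$ apart. Choose zeros $x',x''$ with
\[
R/2\le x'\le R/2+1,\qquad \ell\log R\le R-x''\le2\ell\log R .
\]
Define an even Lipschitz function $h_n$ by $h_n=\Theta(\vp)/p$ on $[x',x'']$ and $h_n=0$ elsewhere on $\R_+$. On $[x',x'']$ we have $Rp^{-3}=o(1)$, so $h_n'=\sign\sin2\vp+o(1)$ uniformly. Also $|h_n|\le C\ell$, and $|\int_0^xh_n|\le C\ell^2$ by \eqref{osc}.

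The functions $h_{n_j}$ have disjoint supports. Hence
\[
q=\sum_jh_{n_j}/\|h_{n_j}'\|_\infty
\]
belongs to $\cB$ and satisfies $\|q'\|_\infty=1$. Consider \eqref{rl} for $n=n_j$. The later terms of the series vanish on $I$. The earlier terms are supported in $|x|\le R/4$ and contribute $O(R^{-1})$. By \eqref{log}, the $j$-th term contributes $(\frac4{3\pi^2}+o(1))R^{-1}\log R$, as required.

{\it A periodic example.} The intervals $E_j=[R_j^{-1/4},R_j^{-1/8}]$ are disjoint. Define an odd $2\pi$-periodic function $v$ by
\[
v(-t)=\sign\sin2\vp_{n_j}(2\pi l_j-t),\qquad t\in E_j,
\]
and $v(-t)=0$ for all other $t\in[0,\pi]$. Let $q\in\cB$ be the primitive of $v$ with zero mean.

Take $n=n_j$ in \eqref{rl}. The integrand is even. For $x>0$ write $x=2\pi l_j-t$. Then $x\in I$ implies $t\ge\ell$, so the sets $E_i$ with $i>j$ do not occur for $t\le\pi$. By \eqref{log}, the points $t\in E_j$ and their reflections contribute $\frac{\log R}{8\pi^2R}+O(R^{-1})$. The sets $E_i$ with $i<j$ contribute $O(R^{-1}\log R_{j-1})=o(R^{-1}\log R)$. The points $t\ge\pi$ contribute at most
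\[
C\|v\|_{L^1(0,\pi)}\sum_{1\le k\le R}\frac1{Rk}\le CR_1^{-1/8}\frac{\log R}R,
\]
with an absolute constant $C$. If $R_1$ is large enough, then $r_{n_j}(q)\ge cR_j^{-1}\log R_j$ for large $j$. $\blacksquare$

\medskip
\noindent{\bf End of the proof of Theorem \ref{T2}.} The case $\alpha=1$ has just been treated. For other $\alpha$ it is enough to find $q$ with $\limsup|\Delta_n(q)|/\ve_\alpha(n)>0$. Indeed, by \eqref{red}, the potential $tq$ then has the required property for small $t>0$.

{\it The case $\alpha<1$.} Let $h_n=R^{-\alpha}\cos2\vp$ between the first and the last zero of $\cos2\vp$ in $[R/4,R/2]$, and $h_n=0$ elsewhere. We have $|h_n|\le R^{-\alpha}$ and $|h_n'|\le CR^{1-\alpha}$. Also $|\int_0^xh_n|\le CR^{-1-\alpha}$ by \eqref{osc}. Hence $q=\sum_jh_{n_j}$ lies in $\cC^\alpha$ and has bounded primitive. By \eqref{wkb} and \eqref{osc}, $\Delta_n(h_n)\le-cR^{-\alpha}$. The other terms contribute $O(R_{j-1}/R_j+R_{j+1}^{-\alpha})=o(R_j^{-\alpha})$ to $\Delta_{n_j}(q)$.

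{\it The case $\alpha>1$.} We use lacunary series, as is done in \cite{FN} for compactly supported potentials. Put $F(k)=\int\psi_n^2\cos kx\,dx$, so that $\Delta_n(\cos kx)=F(k)-J_0(kR)$. Formula \eqref{vir} with $w=0$ and $G=e^{ikx}$ reads
\[
F''+F'/k+R^2F=k^2F/4.
\]
Since $F(0)=1$, variation of constants gives
\[
F(k)-J_0(kR)=\frac\pi8\int_0^k\bigl[Y_0(kR)J_0(tR)-J_0(kR)Y_0(tR)\bigr]t^3F(t)\,dt .
\]
We have $|J_0(z)|+|Y_0(z)|\le Cz^{-1/2}$ for $z>0$. So Gronwall's inequality gives $|F(k)-J_0(kR)|\le C(kR)^{-1/2}k^3/R$ for $0<k\le R^{1/3}$. Substitute this back into the integral, and use the standard relations
\begin{gather*}
J_0^2=\frac{1+\sin2z}{\pi z}+O(z^{-2}),\qquad J_0Y_0=-\frac{\cos2z}{\pi z}+O(z^{-2}),\\
Y_0=\sqrt{\frac2{\pi z}}\sin\Bigl(z-\frac\pi4\Bigr)+O(z^{-3/2}).
\end{gather*}
For $1\le k\le R^{1/3}$ we find
\[
\Delta_n(\cos kx)=\frac{k^{5/2}R^{-3/2}}{12\sqrt{2\pi}}\Bigl(\sin\Bigl(kR-\frac\pi4\Bigr)+O(k^3/R)\Bigr).
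\]
In particular, if $n$ is resonant and $k\le R^{1/3}$ is a positive integer, then
\begin{equation}\label{cos}
\Delta_n(\cos kx)=-\frac{k^{5/2}R^{-3/2}}{24\sqrt\pi}\bigl(1+O(k^3/R)\bigr).
\end{equation}

For $\alpha>\frac52$ take $q=\cos x$.

For $\alpha=\frac52$ take $q=\sum_NN^{-5/2}\cos Nx$. For resonant $n$, the terms with $N\le R^{1/3}$ give $-(c\log R+O(1))R^{-3/2}$ by \eqref{cos}. The others give $O(R^{-3/2})$ by \eqref{lin}.

For $1<\alpha<\frac52$ take $q=\sum_ik_i^{-\alpha}\cos k_ix$ with $k_i=2^{i^2}$. Let $n$ be resonant with $l=l_0k_j^3$, where $l_0$ is a large fixed integer. By \eqref{cos}, the $j$-th term of $\Delta_n(q)$ has exact order $R^{-(\alpha+2)/3}$. By \eqref{lin}, the sum of the other terms is at most
\[
C\sum_{i<j}k_i^{5/2-\alpha}R^{-3/2}+C\sum_{i>j}k_i^{1-\alpha}R^{-1}=o(R^{-(\alpha+2)/3}).\qquad\blacksquare
\]

\section{The proof of Theorem \ref{T3}}

Let $q\in C_b^\infty$ and $0\le s\le1$. In the notation of Section 5, put $\delta(s)=\mu_n(s)-R^2$ and $w=sq-\delta(s)$. By \eqref{vir} and \eqref{Bs},
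\begin{equation}\label{AK}
\int\rho\,(\cA-\cK)G=0,\qquad \cK G=-\tfrac14G'''+wG'+\tfrac12w'G .
\end{equation}
We construct an approximate solution of \eqref{AK} from the formal WKB series for a product of two solutions (cf.\ \cite{GD}).

{\it The formal series.} Let $z$ be a formal variable standing for $R^2-x^2$, and let $D=\partial_x-2x\partial_z$. Consider monomials $Qx^jz^{-k}$, where $j\ge0$ and $Q$ is a polynomial in $w,w',\dots$. Assign to such a monomial the order $k-j$. The derivation $D$ does not lower the order. Therefore iteration of the equation
\begin{equation}\label{form}
\varrho=z^{-1/2}\bigl(1+w\varrho^2-\tfrac12\varrho D^2\varrho+\tfrac14(D\varrho)^2\bigr)^{1/2},
\end{equation}
starting from $z^{-1/2}$, fixes one more order at each step. It produces a formal solution $\varrho=\sum_{m\ge0}\varrho_m$, where $\varrho_m$ is a finite sum of monomials $Qx^jz^{-1/2-j-m}$. In particular,
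\[
\varrho_0=z^{-1/2},\qquad \varrho_1=\tfrac12wz^{-3/2}-\tfrac58x^2z^{-7/2}.
\]
Squaring \eqref{form}, multiplying by $z$, applying $D$ and dividing by $2\varrho$, we obtain
\begin{equation}\label{adj}
\tfrac14D^3\varrho+(z-w)D\varrho-(x+\tfrac12w')\varrho=0.
\end{equation}
Up to sign, the operator in \eqref{adj} is the transpose of $\cA-\cK$. It lowers the order by at most one. Hence $\varrho^L=\sum_{m\le L}\varrho_m$ satisfies \eqref{adj} up to a finite sum of monomials $Qx^jz^{-1/2-j-m}$ with $m\ge L$.

{\it Comparison with $\rho$.} For half-integer $a$, interpret $z^a$ as the distribution $\pi^{-1}(R^2-x^2)_+^a$, defined by analytic continuation in $a$. This respects multiplication by $z$ and turns $D$ into $d/dx$. The monomial $Qx^jz^{-1/2-k}$ then acts by
\begin{equation}\label{act}
f\mapsto\frac{(-2)^k}{(2k-1)!!}\,\partial_\lambda^k\av{Qx^jf},
\end{equation}
with $w$ held fixed in the differentiation. The quantity $R^{-j}\av{Qx^jf}$ has bounded derivatives in $R$, and $\partial_\lambda=(2R)^{-1}\partial_R$. So \eqref{act} is $O(R^{j-k}|f|_{1,k})$. In particular $\varrho^L(1)=1+O(R^{-1})$.

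Put $\nu(f)=\int\rho f-\varrho^L(f)/\varrho^L(1)$. For some $k=k(L)$ we have
\[
\nu(1)=0,\qquad |\nu(f)|\le C|f|_{1,k},\qquad |\nu((\cA-\cK)G)|\le CR^{-L}|G|_{1,k}.
\]
By Lemma \ref{L3},
\[
\nu(f)=\nu(\cA\cS f)=\nu(\cK\cS f)+O(R^{-L-1}|f|_{1,k}),\qquad |\cK\cS f|_{1,i}\le C_iR^{-1}|f|_{1,i+3}.
\]
After $L+1$ iterations we get $\nu(q)=O(R^{-L-1})$. Thus \eqref{HF} becomes
\begin{equation}\label{ode}
\delta'(s)=\frac{\varrho^L(q)}{\varrho^L(1)}+O(R^{-L-1}),\qquad \delta(0)=0.
\end{equation}

{\it Proof of \eqref{second}.} We have $\varrho^1(f)=\av f-\partial_\lambda\av{wf}+\frac13\partial_\lambda^3\av{x^2f}$. Hence
\[
\delta'=\av q-s\,\partial_\lambda\av{q^2}+(\delta+s\av q)\,\partial_\lambda\av q+\tfrac13\partial_\lambda^3\av{x^2q}+O(R^{-2}).
\]
All terms after the first are $O(R^{-1})$, so $\delta=s\av q+O(R^{-1})$. Substituting this and integrating over $s$, we obtain \eqref{second}.

{\it Proof of \eqref{full}.} Call a function of $R$ admissible if it has an asymptotic expansion $\sum_{i\ge0}W_i(R)R^{-i/2}$ with $W_i\in\cP$. Admissible functions form an algebra. We have $\av{x^je^{i\omega x}}=(-iR)^jJ_0^{(j)}(\omega R)$. For $Q\in\cP$, the nonzero frequencies are bounded away from zero and the Fourier coefficients decay faster than any power. So the Hankel expansions of $J_0$ and its derivatives show that $R^m\partial_\lambda^{j+m}\av{x^jQ}$ is admissible for $j,m\ge0$.

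Expanding the denominator in \eqref{ode}, we therefore get
\[
\delta(s)=s\av q+R^{-1}\int_0^s\Pi(t,\delta(t))\,dt+O(R^{-L-1}),
\]
where $\Pi$ is a polynomial with admissible coefficients. Each iteration of this equation gains a factor $R^{-1}$. Hence $\delta(1)$ is admissible up to an error $O(R^{-L-1})$, for every $L$. The coefficients do not depend on $L$, because a function in $\cP$ that tends to zero along the sequence $\sqrt{2n+1}$ vanishes identically. $\blacksquare$

\section{Appendix}

We use the classical Liouville--Green variables (see \cite{O}). Let $y''+(R^2-x^2)y=F$. On $I$ put $U=p^{1/2}y$ and $V=U'/p$. Then
\begin{equation}\label{UV}
U'=pV,\qquad V'=-pU-\Omega U+p^{-1/2}F,\qquad \Omega=\tfrac12p^{-3}+\tfrac54x^2p^{-5}.
\end{equation}
Here $\Omega\le CR^2p^{-5}$ and $\int_I\Omega\le C$. Set
\[
P=\max\{p,\ell^{-1}\},\qquad E_y=(P|y|^2+P^{-1}|y'|^2)^{1/2}.
\]
On $I$ we have $P=p$ and $|x|\le p^3$, so $E_y^2$ is comparable with $|U|^2+|V|^2$. The terms $pV$ and $-pU$ in \eqref{UV} cancel in the derivative of $|U|^2+|V|^2$. The two components of $I^*\setminus I$ have length $2\ell$. On them $P\asymp\ell^{-1}$, and the system for $(\ell^{-1/2}y,\ell^{1/2}y')$ has coefficients $O(\ell^{-1})$. Applying Gronwall's inequality on each of the three intervals, we get
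\begin{equation}\label{prop}
E_y(x)\le C\Bigl(E_y(x_0)+\Bigl|\int_{x_0}^x|F|P^{-1/2}\Bigr|\Bigr),\qquad x,x_0\in I^*.
\end{equation}

\noindent{\bf Proof of Lemma \ref{L1}.} i) For $y=\psi$ we have $|F|P^{-1/2}\le KE_\psi/P$, and $\int_{I^*}P^{-1}\le C$. By \eqref{prop} and Gronwall's inequality, $E_\psi\asymp e_0:=E_\psi(0)$ on $I^*$.

Equation \eqref{eq} gives $\int|\psi'|^2\le R^2+K$, which proves the second bound in \eqref{apr}. It also gives
\[
ce_0^2\le\int_{-R/2}^{R/2}E_\psi^2P^{-1}\le C.
\]
Outside $I^*$ the function $u=|\psi|^2$ satisfies $u''\ge2(x^2-R^2-K)u\ge\ell^{-2}u$ and tends to zero at infinity. By the maximum principle, $u\le Ce_0^2\ell e^{-d/\ell}$ there. Hence $1=\int u\le Ce_0^2$. Thus $E_\psi\asymp1$ on $I^*$, and i) follows.

ii) By symmetry we consider only $\R_+$. Let $x_1=R+\ell$. By i),
\[
|(\psi'\psi_n-\psi\psi_n')(x_1)|=\Bigl|\int_{x_1}^\infty w\psi\psi_n\Bigr|\le C\ell^2 .
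\]
So the vectors $(P^{1/2}\psi,P^{-1/2}\psi')$ and $(P^{1/2}\psi_n,P^{-1/2}\psi_n')$ at $x_1$ have lengths $\asymp1$ and determinant $O(\ell^2)$. We can therefore choose $A_+$ with $|A_+|\asymp1$ such that $y=\psi-A_+\psi_n$ satisfies $E_y(x_1)\le C\ell^2$.

We have $y''+(R^2-x^2)y=w\psi$. For $0\le x\le x_1$, estimate \eqref{prop} gives
\[
E_y(x)\le C\Bigl(\ell^2+\int_x^{x_1}P^{-1}\Bigr)\le CP(x)/R .
\]
Hence $|y|\le CP^{1/2}/R$. As $|\psi+A_+\psi_n|\le CP^{-1/2}$, the first bound in \eqref{comp} follows.

Let $Y$ be the norm of $y$ in $L^2(x_1,\infty)$. The norms of $\psi$ and $\psi_n$ in this space are $O(\ell)$. Multiply the equation for $y$ by $\bar y$ and integrate over $(x_1,\infty)$. We get
\[
\ell^{-2}Y^2\le|y(x_1)y'(x_1)|+C\ell Y\le C(\ell^4+\ell Y).
\]
Thus $Y\le C\ell^3$, and the integral in \eqref{comp} is $O(\ell^4)=O(R^{-4/3})$. $\blacksquare$

\medskip
\noindent{\bf Proof of Lemma \ref{L2}.} Take $y=\psi_n$ in \eqref{UV}, and write $U=a\sin\vp$, $V=a\cos\vp$. We know that $a\asymp1$. The product $UV$ is odd, and
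\[
\vp'=p+\Omega\sin^2\vp,\qquad (a^2)'=-(\Omega/p)(U^2)'.
\]
Since $\Omega/p$ increases with $|x|$, integration by parts gives $a^2=a^2(0)+O(R^2p^{-6})$. We have
\[
\psi_{2k}(0)^2=\pi^{-1/2}4^{-k}\binom{2k}k,\qquad \psi_{2k+1}'(0)^2=(4k+2)\psi_{2k}(0)^2.
\]
By Stirling's formula, $a^2(0)=R\psi_n(0)^2+\psi_n'(0)^2/R=2/\pi+O(R^{-2})$. This proves \eqref{wkb}.

If $H_1$ is a primitive of $H$, then $H_1$ is bounded and $pH(\vp)=(H_1(\vp))'+O(\Omega)$. Multiplying by $b/p$ and integrating by parts, we obtain \eqref{osc}.

Finally, let $\Phi$ be the odd primitive of $\psi_n^2-(\pi p)^{-1}\mathbf 1_{(-R,R)}$. It vanishes at infinity, so $\Delta_n(f)=-\int f'\Phi$. By Lemma \ref{L1}, $|\Phi|\le C\ell^2e^{-d/\ell}$ outside $I$. Hence $\int_{\R\setminus I}|\Phi|\le CR^{-1}$. On $I$ we integrate \eqref{wkb} from $0$ to $x$, using
\[
\frac{\cos2\vp}p=\Bigl(\frac{\sin2\vp}{2p^2}\Bigr)'-\frac{x\sin2\vp}{p^4}+O(R^2p^{-7})
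\]
and \eqref{osc} with $b=xp^{-4}$. This gives
\[
\Phi=-\frac{\sin2\vp}{2\pi p^2}+O(R^{-2}+Rp^{-5}).
\]
The integral of the error term over $I$ is $O(R^{-1})$, which proves \eqref{lip}. $\blacksquare$

\end{document}
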